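\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\hm}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\la}{\mathbf a}
\newcommand{\lb}{\mathbf b}

\begin{document}

\title[Area minimizers in arbitrary homotopy classes]{Area minimizers in arbitrary homotopy classes of surfaces in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
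\subjclass[2020]{49Q05 (53A10, 53C23)}

\begin{abstract}
We solve the Plateau--Douglas problem in a prescribed homotopy class, with no Douglas condition and without assuming that the second homotopy group vanishes. In a compact, or cocompact, geodesic space which admits a local quadratic isoperimetric inequality and whose small spheres are null-homotopic, every relative homotopy class of surfaces spanning given rectifiable Jordan curves contains a continuous area minimizer. We then remove the isoperimetric inequality as well. In a compact, locally contractible geodesic space every homotopy class of Sobolev maps contains an area minimizer. In an arbitrary compact metric space the least area is attained once the surface may degenerate and split off countably many spheres. These results extend a theorem of Soultanis and Wenger.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
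The Plateau--Douglas problem asks for a surface of least area and given topological type which spans finitely many Jordan curves. In its homotopic version the surface should also be homotopic to a given map $\varphi$. For Riemannian targets this version was studied by Lemaire \cite{Lem} and Jost \cite{Jos}, and for closed surfaces by Schoen--Yau \cite{SY} and Sacks--Uhlenbeck \cite{SU82}. Building on \cite{LW17,FWa}, Soultanis and Wenger \cite{SW} extended these results to proper geodesic spaces $X$ with the following property.

\begin{defn}
The space $X$ admits a \emph{local quadratic isoperimetric inequality} if, for some $C,l_0>0$, each Lipschitz loop of length $l\le l_0$ bounds a Sobolev disc of area at most $Cl^2$.
\end{defn}

Their main result, \cite[Theorem 1.3]{SW}, provides a continuous, infinitesimally isotropic map of least area among the maps which are homotopic to $\varphi$ on the $1$--skeleton. It rests on three hypotheses. The isoperimetric inequality is used already to define the class of a Sobolev map. The homotopic Douglas condition, a strict inequality between the infimal area and the areas obtained after cutting the surface, prevents degeneration. Finally, $\pi_2(X)=0$ is needed to conclude that the minimizer is homotopic to $\varphi$.

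These hypotheses have been relaxed in neighbouring problems. For closed surfaces in closed Riemannian manifolds, Chen and Tian \cite{CT} obtained minimizers defined on nodal surfaces. Meier, Vikman and Wenger \cite{MVW} decomposed homotopy classes into finitely many classes containing energy minimizers. They consider a closed surface with a fixed conformal structure and a compact quasiconvex target which admits a local quadratic isoperimetric inequality and whose small spheres are null-homotopic. Creutz and Fitzi \cite{CF} solved the Plateau--Douglas problem without an isoperimetric inequality, but with no homotopy constraint. In this article we remove all three hypotheses for compact and, more generally, cocompact targets.

\subsection{Minimizers in homotopy classes}
Throughout, $X$ is a proper metric space, $M$ is a compact, connected, oriented smooth surface with $k\ge0$ boundary components, and $\Gamma\subset X$ is a disjoint union of $k$ Jordan curves. As in \cite{SW}, we write $[\Gamma]$ for the set of uniform limits of homeomorphisms $\partial M\to\Gamma$ and $\Lambda(M,\Gamma,X)$ for the set of maps in $W^{1,2}(M,X)$ with trace in $[\Gamma]$. Two continuous maps are \emph{homotopic relative to $\Gamma$} if they are joined by a homotopy whose boundary values stay in $[\Gamma]$. They are \emph{$1$--homotopic relative to $\Gamma$} if this holds for their restrictions to the $1$--skeleton of a triangulation.

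We call $X$ \emph{cocompact} if the translates of a compact set under some group of isometries cover $X$. We say that \emph{small spheres are null-homotopic} if, for some $r>0$, every continuous map $S^2\to X$ whose image has diameter less than $r$ is null-homotopic.

\begin{defn}
Let $N$ be a compact, possibly disconnected surface. A map $u$ on $M$ is obtained from a map $v$ on $N$ by \emph{attaching tubes} if there are finitely many disjoint closed annuli $A_j\cong S^1\times[0,1]$ in $\inter M$ such that:
\begin{enumerate}
\item[(i)] $u(\theta,t)=\sigma_j(t)$ on $A_j$, for some Lipschitz curve $\sigma_j$;
\item[(ii)] $u=v\circ\psi$ on $M\setminus\bigcup A_j$, where $\psi$ is an orientation preserving diffeomorphism onto the complement of finitely many interior points of $N$.
\end{enumerate}
\end{defn}

Tubes carry no area, so $\Area(u)=\Area(v)$.

\begin{thm}\label{thm:main}
Let $X$ be geodesic and admit a local quadratic isoperimetric inequality, let $\Gamma$ be rectifiable, and let $\varphi\colon M\to X$ be continuous with $\varphi|_{\partial M}\in[\Gamma]$. Let $\CC$ be the set of continuous maps in $\Lambda(M,\Gamma,X)$ which are $1$--homotopic to $\varphi$ relative to $\Gamma$. If small spheres are null-homotopic, $\CC$ may instead be the set of those which are homotopic to $\varphi$ relative to $\Gamma$. Then $\CC\neq\varnothing$ and:
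\begin{enumerate}
\item[(i)] If $X$ is cocompact, for instance compact, then $\CC$ contains a map of least area.
\item[(ii)] In general, $\CC$ contains a map of least area if and only if it contains an area minimizing sequence with images in a fixed bounded set.
\item[(iii)] The minimizer can be chosen to arise by attaching tubes to a map $v\in\Lambda(N,\Gamma,X)$ which is continuous, locally H\"older continuous in $\inter N$, and infinitesimally isotropic with respect to a Riemannian metric on $N$.
\end{enumerate}
\end{thm}

If the homotopic Douglas condition holds, no tube has a non-contractible core, since cutting along it would give a reduction of the same area. Discarding the spheres which the tubes cut off then gives back the minimizer of \cite{SW} for cocompact $X$. In general tubes cannot be avoided, as the dumbbell in \cite[Section 3]{MVW} shows. Examples~\ref{ex:escape} and \ref{ex:small} show that neither cocompactness in (i) nor the hypothesis on small spheres can be dropped.

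\subsection{Spaces without an isoperimetric inequality}
Embed $X$ isometrically in a space $Y=\ell^\infty(I)$, and denote by $X_\eps$ and $\Gamma_\eps$ the open $\eps$--neighbourhoods of $X$ and $\Gamma$ in $Y$. An \emph{$\eps$--homotopy} is a homotopy of maps of pairs $(M,\partial M)\to(X_\eps,\Gamma_\eps)$. We will see that every $u\in\Lambda(M,\Gamma,X)$ has an $\eps$--homotopy class, whatever $X$ and $\eps>0$ are. From now on $\Gamma$ need not be rectifiable.

\begin{thm}\label{thm:eps}
Let $X$ be geodesic, let $\eps>0$, and let $\F$ be a non-empty union of $\eps$--homotopy classes in $\Lambda(M,\Gamma,X)$. Suppose that $X$ is cocompact, or that $\F$ contains an area minimizing sequence with images in a fixed bounded set. Then $\F$ contains a map $u$ of least area, obtained by attaching tubes to an infinitesimally isotropic map $v\in\Lambda(N,\Gamma,X)$. If $X$ admits a local quadratic isoperimetric inequality, then $u$ and $v$ are continuous and $v$ is locally H\"older continuous in $\inter N$.
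\end{thm}

\begin{cor}\label{cor:lc}
Let $X$ be compact, geodesic and locally contractible. Then every map in $\Lambda(M,\Gamma,X)$ has a well-defined homotopy class relative to $\Gamma$, and every homotopy class which contains such a map contains one of least area.
\end{cor}

One can also prescribe the class at all scales $\eps$ at once and drop every local assumption on $X$. Fix a group $G$ of isometries which acts cocompactly on $X$; if $X$ is compact, $G$ may be trivial. Let $\F$ be a family of maps $M\to X$, each of which lies in $\Lambda(M,\Gamma,X)$ or is continuous with boundary values in $[\Gamma]$. A continuous Sobolev map $f\colon M\to X_\eps$ is \emph{$\eps$--admissible} if $f|_{\partial M}$ has uniform distance less than $\eps$ from an element of $[\Gamma]$. The relaxed infimum of area is
\[
L(\F):=\lim_{\eps\to0}\,\inf\{\Area(f): f\text{ is $\eps$--admissible and $\eps$--homotopic to a member of }\F\}.
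\]

A \emph{generalized surface} is a map $v$ into $X$ defined on a countable disjoint union of compact connected surfaces, all but finitely many of them spheres, which is Sobolev on each component and has trace in $[\Gamma]$. An \emph{$\eps$--reduction} of a map arises from $\eps$--homotopies and from cuts along curves near which the map is constant; see Definition~\ref{def:red}. We say that $v$ \emph{$\eps$--represents} $\varphi$ if its restriction to some finite union of components is an $\eps$--reduction of $\varphi$, after the closed components have been moved by elements of $G$. It \emph{represents} $\F$ if, for every $\eps>0$, it $\eps$--represents some member of $\F$.

\begin{thm}\label{thm:general}
Let $X$, $G$ and $\F$ be as above, with $L(\F)<\infty$. Every generalized surface representing $\F$ has area at least $L(\F)$. There is one which has area $L(\F)$ and is infinitesimally isotropic with respect to some Riemannian metric.
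\end{thm}

Each Sobolev member of $\F$ represents $\F$, so the existence of such a member implies $L(\F)<\infty$. Infinitely many spheres can occur; see Example~\ref{ex:infinite}.

Without cocompactness, parts of the surface may escape to infinity. A Douglas condition excludes this, again with no isoperimetric inequality. Let $\varphi\colon M\to X$ be continuous with $\varphi|_{\partial M}\in[\Gamma]$, and consider the maps which are $\eps$--homotopic to $\varphi$ on the $1$--skeleton. Let $a_\eps(\varphi)$ be the infimal area of such maps in $\Lambda(M,\Gamma,X)$. Let $a^*_\eps(\varphi)$ be the limit, as $\delta\to0$, of the infimal area of such maps which are $\delta$--admissible and send some non-contractible simple closed curve to a set of diameter less than $\delta$.

\begin{thm}\label{thm:douglas}
Let $X$ be any proper metric space and let $k\ge1$. If $a_\eps(\varphi)<a^*_\eps(\varphi)$, then $a_\eps(\varphi)$ is attained by a map which is infinitesimally isotropic with respect to a Riemannian metric on $M$.
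\end{thm}

For instance, $a_\eps^*(\varphi)=\infty$ if $\varphi$ sends no non-contractible simple closed curve to a loop contractible in $X_\eps$. The condition in Theorem~\ref{thm:douglas} is formulated in neighbourhoods of $X$, and we do not claim that it is equivalent to that of \cite{SW}. In particular, we do not reprove their theorem for non-cocompact spaces.

\subsection{Outline}
In Section~\ref{sec:classes} we define the class of a Sobolev map by averaging, as Brezis and Nirenberg \cite{BN} do for manifold targets. The approximation used there is the Lipschitz truncation known, for example, from \cite{Haj}. Passing to thickenings of $X$ is also the strategy of \cite{CF}.

Section~\ref{sec:cut} contains our substitute for the isoperimetric inequality. In $Y$, a set of small diameter can be collapsed by a $1$--Lipschitz map close to the identity. Surfaces can therefore be cut along curves with small image at no cost in area, and both sides remember the homotopy class.

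In Section~\ref{sec:compact} we prove a compactness theorem for sequences of bounded area. It follows the bubbling scheme of \cite{SU81,DK} and the treatment of degenerating conformal structures in \cite{Jos,FWa}, but needs no regularity theory. Section~\ref{sec:sol} contains the proofs of the theorems and the examples. As in \cite{FWa,SW}, isotropy comes from a second minimization.

\section{Preliminaries}

\subsection{Area and energy}
Surfaces are smooth, compact and oriented, and may be disconnected. We use Reshetnyak's Sobolev maps with values in a complete metric space; see \cite[Section 2]{SW} and \cite{HKST}. Let $s_z$ be the approximate metric derivative of $u\in W^{1,2}(N,Y)$, and let $g$ be a Riemannian metric on $N$. The energy $E(u,g)$ is the integral of $\rho^2$, where $\rho(z)=\max_{|\xi|_g=1}s_z(\xi)$. We call $\rho^2\,d\hm^2_g$ the \emph{energy measure} of $u$.

The Hausdorff area $\Area(u)$ is the integral of $\pi/|\{s_z\le1\}|$. The inscribed Riemannian area $\Area^i(u)$ is defined in the same way, with $\{s_z\le1\}$ replaced by the ellipse of maximal area contained in it. Both integrands are zero where $s_z$ is degenerate. The map $u$ is \emph{infinitesimally isotropic} if, almost everywhere, $s_z=0$ or $s_z$ is a norm for which this ellipse is round. We have
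\begin{equation}\label{eq:compare}
\Area(u)\le\Area^i(u)\le2\Area(u),\qquad \Area^i(u)\le E(u,g),
\end{equation}
and equality holds in the last inequality exactly when $u$ is infinitesimally isotropic \cite[Proposition 1.1]{FWb}. Postcomposition with a $1$--Lipschitz map increases none of the three integrands.

\subsection{Known results}
We will use the following facts.

\smallskip
\noindent(K1) \emph{Morrey's lemma} \cite[Theorem 1.2]{FWb}. If $N$ is connected, $u\in W^{1,2}(N,Y)$ and $\delta>0$, then $E(u,g)\le\Area^i(u)+\delta$ for some metric $g$ of constant curvature with geodesic boundary.

\smallskip
\noindent(K2) \emph{Compactness} \cite[Theorems 1.12.2 and 1.13]{KS}, \cite[Section 5]{LW17}. A sequence of Sobolev maps into a proper space which is bounded in $L^2$ and in energy has a subsequence converging in $L^2$ to a Sobolev map. The traces converge in $L^2$, and $\Area$ and $E$ are lower semicontinuous on every open set. Moreover, Sobolev maps with matching traces can be glued \cite[Theorem 1.12.3]{KS}.

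\smallskip
\noindent(K3) \emph{Conformal structures.} Let $N$ be connected with $\chi(N)\le0$, and let $g_n$ be metrics as in (K1). Along a subsequence one of two alternatives holds. In the first, there are orientation preserving diffeomorphisms $\psi_n$ such that the metrics $\psi_n^*g_n$, suitably scaled, converge smoothly to a metric. In the second, $(N,g_n)$ contains a conformal copy of $S^1\times[0,L_n]$ or of $[0,1]\times[0,L_n]$, where $L_n\to\infty$. Here the circles $S^1\times\{t\}$ are non-contractible, and the arcs $[0,1]\times\{t\}$ have endpoints on $\partial N$ and are not homotopic into $\partial N$ with fixed endpoints. For $\chi(N)<0$ this is Mumford's theorem together with the collar lemma; see \cite[Section 3]{FWa} and \cite[Theorem 4.4.1]{DHT}. For flat tori and cylinders it is elementary.

\smallskip
\noindent In the last two facts, $X$ admits a local quadratic isoperimetric inequality.

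\smallskip
\noindent(K4) \emph{Regularity} \cite[Theorem 1.3]{LW16}. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and $u\in W^{1,2}(\Omega,X)$. Suppose that $E(u|_{\Omega'})\le2E(w)$ whenever $\Omega'\subset\Omega$ is a Lipschitz domain and $w\in W^{1,2}(\Omega',X)$ has the same trace as $u|_{\Omega'}$. Then $u$ is locally H\"older continuous. If its trace is continuous, it extends continuously to $\overline\Omega$.

\smallskip
\noindent(K5) \emph{Fillings} \cite[Theorem 3.4]{LW16}, \cite[Proposition 3.3]{LW17}. There is $C$ such that, for all small $\lambda$, every $\lambda$--Lipschitz map $S^1\to X$ extends to a continuous Sobolev map on the closed disc whose image has diameter at most $C\lambda$.

\section{Homotopy classes of Sobolev maps}\label{sec:classes}

We choose the embedding $X\subset Y$ so that the isometries under consideration extend to $Y$; the Kuratowski embedding in $\ell^\infty(X)$ will do. The choice is otherwise irrelevant. Indeed, two such ambient spaces admit $1$--Lipschitz maps in both directions which fix $X$, and the linear homotopies from the compositions to the identity preserve all balls centred in $X$.

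An \emph{$\eps$--map} is a continuous map $(N,\partial N)\to(X_\eps,\Gamma_\eps)$. If $f$ is a $\delta$--map and $f'$ is continuous with $\|f-f'\|_\infty\le\eps-\delta$, then linear interpolation is an $\eps$--homotopy between them. We use this without further mention.

Fix a metric $g$ on $N$. For $u\in W^{1,2}(N,Y)$ let $u_r(z)$ be the average of $u$ over $B(z,r)$. It depends continuously on $(z,r)$. Set $\omega(u,r):=\sup_z E(u|_{B(z,2r)})^{1/2}$, which tends to zero with $r$. By the Poincar\'e inequality \cite[Chapter 8]{HKST} and the scalar trace inequality, there are $C,r_0>0$, depending only on $(N,g)$, such that for $r\le r_0$
\begin{align}
\frac1{r^2}\int_{B(z,r)}\|u-u_r(z)\|\,d\hm^2&\le C\omega(u,r)&&(z\in N),\label{eq:poinc}\\
\frac1{r}\int_{B(z,r)\cap\partial N}\|\trace(u)-u_r(z)\|\,d\hm^1&\le C\omega(u,r)&&(z\in\partial N).\label{eq:trace}
\end{align}
After enlarging $C$, the same bounds hold for the corresponding averages.

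We call $u$ a \emph{Sobolev $\eps$--map} if, for some $\delta<\eps$, it takes values in $X_\delta$ and its trace takes values in $\Gamma_\delta$. Then $u_s$ is a $(\delta+C\omega(u,r))$--map for all $s\le r\le r_0$. Hence the maps $u_r$ with $r$ small lie in a single $\eps$--homotopy class, the \emph{$\eps$--homotopy class of $u$}. For continuous $u$ this is the usual class, because $u_r\to u$ uniformly. By \eqref{eq:poinc}, the averages taken with respect to two metrics become uniformly close as $r\to0$. So the class is independent of $g$ and compatible with diffeomorphisms.

\begin{lem}\label{lem:stable}
Let $0<\delta<\eps$. There is $\eta>0$, depending only on $\eps-\delta$ and $(N,g)$, with the following property. Let $u,w\in W^{1,2}(N,Y)$ have values in $X_\delta$ and traces in $\Gamma_\delta$. Suppose that for some $r\le r_0$ both maps have energy at most $\eta$ on every ball of radius $2r$, and that the set $\{\|u-w\|>(\eps-\delta)/4\}$ has less than half the measure of every ball of radius $r$. Then $u$ and $w$ are $\eps$--homotopic.
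\end{lem}

\begin{proof}
Put $\tau=\eps-\delta$ and choose $\eta$ with $C\sqrt\eta<\tau/8$. For $s\le r$ the maps $u_s$ and $w_s$ are $(\delta+\tau/8)$--maps, so $u_r$ and $w_r$ lie in the classes of $u$ and $w$. Averaging over the part of $B(z,r)$ where $\|u-w\|\le\tau/4$ gives
\[
\|u_r(z)-w_r(z)\|\le 4C\sqrt\eta+\tau/4<3\tau/4.
\]
Thus $u_r$ and $w_r$ are $\eps$--homotopic.
\end{proof}

\begin{rmrk}\label{rem:small}
In particular, for given $u$ and $\delta$ there is $\eta'>0$ such that the class of $u$ does not change when $u$ is modified on a set of measure less than $\eta'$, provided that the new map has energy less than $\eta'$ on this set and still has values in $X_\delta$ and trace in $\Gamma_\delta$.
\end{rmrk}

\begin{lem}\label{lem:approx}
For $u\in\Lambda(N,\Gamma,X)$ and $\delta>0$ there is a $\delta$--admissible map $f$ which is $\delta$--homotopic to $u$ and satisfies $\Area(f)<\Area(u)+\delta$ and $\Area^i(f)<\Area^i(u)+\delta$.
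\end{lem}

\begin{proof}
Let $W_\lambda$ be the set where the maximal function of $\rho$ is at most $\lambda$. The maximal function is in $L^2$, so $\lambda^2\hm^2(N\setminus W_\lambda)\to0$ as $\lambda\to\infty$. After removing a null set, $u|_{W_\lambda}$ is $C'\lambda$--Lipschitz on each component of $N$ \cite[Chapter 8]{HKST}. Extend it coordinatewise to a $C'\lambda$--Lipschitz map $f_\lambda\colon N\to Y$. The metric derivatives of $f_\lambda$ and $u$ agree almost everywhere on $W_\lambda$, and the energy of $f_\lambda$ outside $W_\lambda$ tends to zero. This gives the area bounds for large $\lambda$.

Choose $r=r(\lambda)$ such that $\lambda r\to0$ and $W_\lambda$ fills more than half of every ball of radius $r$. By \eqref{eq:poinc}, each $B(z,r)$ contains a point $z'\in W_\lambda$ with $\|u(z')-u_r(z)\|\le2C\omega(u,r)$. Hence
\[
\|f_\lambda-u_r\|_\infty\le C'\lambda r+2C\omega(u,r)\to0.
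\]
By \eqref{eq:trace} and the continuity of $\trace(u)$, the maps $u_r|_{\partial N}$ converge uniformly to $\trace(u)$. So $f=f_\lambda$ works for large $\lambda$.
\end{proof}

We next compare $\eps$--homotopy with ordinary homotopy. Call $X$ \emph{uniformly locally simply connected} if for every $\theta>0$ all loops of sufficiently small diameter bound discs of diameter less than $\theta$. Compact locally contractible spaces have this property.

So do geodesic spaces with a local quadratic isoperimetric inequality. To see this, triangulate the open disc by simplices which shrink towards the boundary. Send each vertex to the value of the loop at a nearest boundary point, send the edges to geodesics, and fill the triangles by (K5).

\begin{lem}\label{lem:top}
Let $X$ be geodesic and uniformly locally simply connected.
\begin{enumerate}
\item[(i)] For every $\eps>0$, each $u\in\Lambda(M,\Gamma,X)$ is $\eps$--homotopic to a continuous map $M\to X$ with boundary values $\trace(u)$.
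\item[(ii)] There is $\eps_0>0$ with the following property. Two continuous maps $M\to X$ with boundary values in $[\Gamma]$ which are $\eps_0$--homotopic on the $1$--skeleton are $1$--homotopic relative to $\Gamma$. If they are $\eps_0$--homotopic and small spheres are null-homotopic, then they are homotopic relative to $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a compact polyhedron and $W$ a subpolyhedron. Let $H\colon P\to X_\delta$ and $F\colon W\to X$ be continuous with $\|F-H\|<\delta$ on $W$. Triangulate $(P,W)$ so finely that $H$ oscillates by less than $\delta$ on each simplex. Send each vertex outside $W$ to a point of $X$ within $\delta$ of its image under $H$. Send the remaining edges to geodesics and the remaining triangles to small discs. For small $\delta$ this extends $F$ to the $2$--skeleton, and the distance of the extension from $H$ tends to zero with $\delta$, uniformly in the data. If $\dim P=3$ and small spheres are null-homotopic, then for small $\delta$ it extends further to $P$.

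For (i) apply this with $P=M$, $W=\partial M$, $H=u_r$ and $F=\trace(u)$.

For (ii) let $P=M^1\times[0,1]$ or $P=M\times[0,1]$, where $M^1$ is the $1$--skeleton, and let $H$ be the given homotopy. Let $W$ be the union of the two ends of $P$ and $\partial M\times[0,1]$. Since $\Gamma$ is a compact ANR, there is a retraction $\pi$ of a neighbourhood onto $\Gamma$, and $\|\pi(y)-y\|$ is uniformly small on $\Gamma_{\eps_0}$ for small $\eps_0$. Let $F=H$ on the ends and $F=\pi\circ H$ on $\partial M\times[0,1]$. The extension of $F$ is a homotopy in $X$ whose boundary values lie in $\Gamma$.

Finally, lift these boundary values to the universal covers of the circles involved. The lifts at times $0$ and $1$ are monotone and have the same period. Their linear interpolation thus projects to a path in $[\Gamma]$, which is homotopic with fixed ends to the given path of boundary values. The homotopy extension property of $(P,W)$ yields a homotopy relative to $\Gamma$.
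\end{proof}

\section{Cutting and gluing}\label{sec:cut}

\begin{lem}\label{lem:collapse}
Let $K_1,\dots,K_m\subset Y$ have diameter less than $t$. There is a $1$--Lipschitz map $T\colon Y\to Y$ which is constant on a neighbourhood of each $K_j$ and satisfies $\|T(y)-y\|\le mt$ for all $y$.
\end{lem}

\begin{proof}
Let $\vartheta(s)=\operatorname{sign}(s)\max\{|s|-t,0\}$, pick $x\in K_1$, and set
\[
T_1(y)_i=x_i+\vartheta(y_i-x_i)\qquad(i\in I).
\]
The map $T_1$ is $1$--Lipschitz, moves points by at most $t$, and equals $x$ on $B(x,t)\supset K_1$. Repeat with the sets $T_1(K_2),\dots,T_1(K_m)$ and compose.
\end{proof}

\begin{defn}\label{def:red}
Let $f$ be an $\eps$--map on $N$ which is constant near a smooth simple closed curve $\alpha\subset\inter N$, contractible or not. Choose a closed annulus $A$ around $\alpha$ near which $f$ is constant. To \emph{cut} along $\alpha$ is to replace $A$ by two discs $D_\pm$ and to extend $f$ over them by this constant. We denote the result by $(N_\alpha,f_\alpha)$.

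An \emph{$\eps$--reduction} of $f$ is an $\eps$--map obtained from $f$ by finitely many cuts, $\eps$--homotopies, and precompositions with orientation preserving diffeomorphisms.
\end{defn}

This is a transitive relation between $\eps$--homotopy classes, so it applies to Sobolev $\eps$--maps. It is compatible with disjoint unions and persists when $\eps$ is increased. Cutting a continuous Sobolev map changes neither its areas nor its boundary values. The next lemma shows that a reduction determines a map in the original class, with no gain of area.

\begin{lem}\label{lem:glue}
Let the Sobolev $\eps$--map $h$ be an $\eps$--reduction of $f$. Then attaching tubes to $h$ produces a Sobolev $\eps$--map $\tilde h$ which is $\eps$--homotopic to $f$. It is continuous if $h$ is. If $X$ is geodesic and $h$ takes values in $X$, then $\tilde h$ can be chosen with values in $X$.
\end{lem}

\begin{proof}
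We undo the steps of the reduction one at a time, starting with the last. Only a cut needs attention. So let $f=c$ near $A$, and let $h$ be defined on $N_\alpha$ and $\eps$--homotopic to $f_\alpha$.

\emph{Step 1: making $h$ constant near $D_\pm$.} Let $\rho^2$ be the energy density of $h$. By Fubini's theorem, almost every interior point $p$ satisfies
\begin{equation}\label{eq:goodpoint}
\int\frac{\rho^2(z)}{|z-p|}\,dz<\infty
\end{equation}
in a chart around $p$. Let $\beta\colon[1,\infty)\to[0,\infty)$ be smooth with $\beta(1)=0$, $\beta'>0$, and $\beta(s)=s$ for $s\ge2$. In polar coordinates around $p$, let $\kappa_t$ send $\{r\le t\}$ to $p$, and send $(r,\theta)$ to $(t\beta(r/t),\theta)$ for $r>t$. This map is Lipschitz uniformly in $t$. On $\{t<r<2t\}$ its Jacobian is at least a constant times $|\kappa_t(z)-p|/t$. Therefore
\[
E(h\circ\kappa_t|_{\{t<r<2t\}})\le Ct\int_{B(p,2t)}\frac{\rho^2(z)}{|z-p|}\,dz.
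\]
By \eqref{eq:goodpoint} there are arbitrarily small circles around $p$ whose images under $h$ are arbitrarily short. Hence the trace of $h\circ\kappa_t$ on the inner boundary of this annulus is constant. Extended by this constant to $\{r\le t\}$, the map $h\circ\kappa_t$ is Sobolev. It is continuous if $h$ is, and for small $t$ it is $\eps$--homotopic to $h$ by Remark~\ref{rem:small}.

Do this at two distinct points $p_\pm$ in the components containing $D_\pm$, away from all tubes attached earlier. Then precompose with a diffeomorphism which is isotopic to the identity and moves $D_\pm$ into the interiors of the two collapsed discs. We may thus assume that $h$ equals a constant $x_\pm$ near $D_\pm$.

\emph{Step 2: the tube.} Fix a small $r$, so that $h_s=x_\pm$ near $D_\pm$ and $h_s$ lies in the class of $h$ for all $s\le r$. Let $H$ be an $\eps$--homotopy from $f_\alpha$ to $h_r$. After precomposing with a map which collapses each of $D_\pm$ to a point and is supported near these discs, we may assume that $H$ is constant on each of them at each time. Their two tracks form a path $\sigma$ in $X_\eps$ from $x_-$ through $c$ to $x_+$. Fill $A$ at each time with the part of $\sigma$ traced so far. This gives an $\eps$--homotopy from $f$ to the map which equals $h_r$ outside $A$ and $\sigma$ on $A$.

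Replace $\sigma$ by a Lipschitz path homotopic to it in $X_\eps$ with fixed endpoints. Let $\tilde h$ be $h$ outside $A$ and $\sigma$ on $A$. This map is Sobolev, and it is Lipschitz near $A$. Use metrics on $N$ and $N_\alpha$ which agree on their common part. As $s\to0$, the average $\tilde h_s$ becomes uniformly close to the map which equals $h_s$ outside $A$ and $\sigma$ on $A$. So $\tilde h$ is $\eps$--homotopic to $f$. The new tube consists of $A$ and the two adjacent collars contained in the collapsed discs.

Suppose finally that $X$ is geodesic and $h$ takes values in $X$. Then $x_\pm\in X$. Cover $\sigma$ by a chain of balls $B(x_j,\eps)\subset Y$ with $x_j\in X$, whose first and last centres are $x_-$ and $x_+$. The union of two consecutive balls is star-shaped. It contains a geodesic of $X$ between their centres, because these are less than $2\eps$ apart. Hence $\sigma$ is homotopic in $X_\eps$ to the concatenation of these geodesics, which we may use instead.
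\end{proof}

\section{Compactness for sequences of bounded area}\label{sec:compact}

A sequence $f=(f_n)$ of maps $N\to Y$ is \emph{admissible} if the areas are bounded and $f_n$ is $\delta_n$--admissible with $\delta_n\to0$. When $N$ is one piece of a larger surface, $\Gamma$ stands for the union of the curves which this piece spans. We pass to subsequences without changing notation, and always assume that the limits
\[
\la(f):=\lim\Area(f_n),\qquad\lb(f):=\lim\Area^i(f_n)
\]
exist. Let $N$ be connected. We call $f$ \emph{degenerate} if there are smooth non-contractible simple closed curves $\alpha_n\subset\inter N$ with $\diam f_n(\alpha_n)\to0$. We call $f$ \emph{normalized} with respect to a metric $g$ if:
\begin{enumerate}
\item[(a)] the energy measures $\mu_n$ of $f_n$ converge weakly to a measure $\mu$ of mass $\lb(f)$;
\item[(b)] the maps $f_n|_{\partial N}$ converge uniformly to an element of $[\Gamma]$;
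\item[(c)] in case $N$ is a sphere, $g$ is the standard metric and no atom of $\mu$ has mass greater than $\lb(f)/2$.
\end{enumerate}

\begin{lem}\label{lem:normal}
Every admissible sequence on a connected surface has a subsequence which is degenerate, or which becomes normalized after precomposition with orientation preserving diffeomorphisms.
\end{lem}

\begin{proof}
Suppose that no subsequence is degenerate. Choose $c_n\in[\Gamma]$ within $\delta_n$ of $f_n|_{\partial N}$. We first make an observation about smooth simple arcs $\beta_n$ which meet $\partial N$ exactly in their endpoints.

\smallskip
\noindent$(*)$ \emph{If $\diam f_n(\beta_n)\to0$, then for large $n$ the endpoints of $\beta_n$ bound an arc $\gamma_n\subset\partial N$ such that $\diam f_n(\gamma_n)\to0$ and $\beta_n\cup\gamma_n$ is contractible.}
\smallskip

Indeed, $c_n$ maps the endpoints to points whose distance tends to zero. These eventually lie on the same Jordan curve and bound a subarc of it whose diameter tends to zero. Since $c_n$ is weakly monotone, this gives $\gamma_n$. Pushing $\beta_n\cup\gamma_n$ slightly into the interior gives smooth simple closed curves whose images have diameter tending to zero. By assumption they are contractible for large $n$. This proves $(*)$.

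By (K1) there are metrics $g_n$ with $E(f_n,g_n)\le\Area^i(f_n)+1/n$. Let $\chi(N)\le0$. In the second alternative of (K3), Fubini's theorem and H\"older's inequality give circles or arcs whose images have length $O(L_n^{-1/2})$. Circles contradict non-degeneracy, and arcs contradict $(*)$. So the first alternative holds. If $N$ is a disc or a sphere we use uniformization instead. In all cases we obtain, after precomposition, a fixed metric $g$ with $E(f_n,g)\to\lb(f)$.

If $N$ is a disc, we apply M\"obius transformations so that each $c_n$ maps the third roots of unity onto three fixed distinct points of $\Gamma$. If $N$ is a sphere, we use Hersch's lemma \cite{Her}: a finite non-atomic measure on $S^2\subset\R^3$ can be moved by a M\"obius transformation so that its centre of mass is the origin. We do this for each $\mu_n$. A subsequence now satisfies (a). On the sphere,
\[
0=\int\langle x,p\rangle\,d\mu(x)\ge\mu(\{p\})-\mu(S^2\setminus\{p\})
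\]
for every $p$, which is (c).

For (b) it suffices to show that $(c_n)$ is equicontinuous. Otherwise, along a subsequence, there are boundary arcs shrinking to a point whose images have diameter bounded below. The Courant--Lebesgue lemma gives shrinking semicircles $\beta_n$ which enclose these arcs and whose images have length tending to zero. The arc $\gamma_n$ from $(*)$ must then be the long boundary arc between the endpoints of $\beta_n$. So $\beta_n\cup\gamma_n$ is homotopic to a boundary circle, and $N$ is a disc. But then $\gamma_n$ eventually contains two of the third roots of unity, contradicting $\diam f_n(\gamma_n)\to0$.
\end{proof}

A normalized sequence is bounded in $L^2$ if $\partial N\ne\varnothing$, by the Poincar\'e inequality; see \cite[Lemma 2.4]{FWa}. If $N$ is closed, the Poincar\'e inequality gives points $x_n\in X$ for which $\|f_n-x_n\|_{L^2}$ is bounded. So if $G$ acts cocompactly, the sequence becomes bounded in $L^2$ after postcomposition with elements of $G$.

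\begin{prop}\label{prop:bubble}
Let $f$ be normalized on $(N,g)$ and bounded in $L^2$. After passing to a subsequence, there are $v\in\Lambda(N,\Gamma,X)$ and, for each atom $p$ of $\mu$, an admissible sequence $s^p$ on $S^2$ such that:
\begin{enumerate}
\item[(i)] $\lb(s^p)\le\mu(\{p\})$ for each $p$, and
\[
\Area(v)+\sum_p\la(s^p)\le\la(f),\qquad E(v,g)+\sum_p\lb(s^p)\le\lb(f).
\]
\item[(ii)] For each $\eps>0$ there is $\eta>0$, depending only on $\eps$ and $(N,g)$, with the following property. If $P$ is the set of atoms of mass at least $\eta$, then $v\sqcup\bigsqcup_{p\in P}s_n^p$ is an $\eps$--reduction of $f_n$ for all large $n$. Moreover, $v$ and $f_n$ are $\eps$--homotopic on the $1$--skeleton for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $X\cup\bigcup_nf_n(N)$ is proper, because each $f_n(N)$ is compact and $\delta_n\to0$. By (K2) a subsequence converges in $L^2$ to a Sobolev map $v$. It takes values in $X$, and $v\in\Lambda(N,\Gamma,X)$ by (b).

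Let $p$ be an atom. In a conformal chart centred at $p$, let $D(p,t)$ be the closed disc of radius $t$, or the half-disc if $p\in\partial N$. If $t_n\to0$ slowly enough, both $\mu_n(D(p,t_n))$ and $\mu_n(D(p,t_n^2))$ tend to $\mu(\{p\})$. By the Courant--Lebesgue lemma and (b), there is a radius in $(t_n^2,t_n)$ such that the corresponding disc or half-disc $D_n^p$ satisfies
\[
\mu_n(D_n^p)\to\mu(\{p\}),\qquad\diam f_n(\partial D_n^p)\to0.
\]
Here $\partial D_n^p$ is the whole Jordan curve, including any segment of $\partial N$.

By Lemma~\ref{lem:collapse} there are $1$--Lipschitz maps $T_n^p$ which are constant near $f_n(\partial D_n^p)$ and tend uniformly to the identity. View $D_n^p$ as a subset of $S^2$ through the chart, preserving the orientation. Let $s_n^p$ be $T_n^p\circ f_n$ on $D_n^p$, extended by a constant. This is an admissible sequence. By a diagonal argument, all the limits $\la(s^p)$ and $\lb(s^p)$ exist. We have
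\[
\Area(s_n^p)\le\Area(f_n|_{D_n^p}),\qquad\Area^i(s_n^p)\le\mu_n(D_n^p).
\]
For a finite set of atoms, apply lower semicontinuity outside the discs $D(p,t)$ and let $t\to0$. Exhausting the set of atoms gives (i).

For (ii) take $\eta$ from Lemma~\ref{lem:stable} with $\delta=\eps/2$. The set $P$ is finite, and the discs $D_n^p$ with $p\in P$ are eventually disjoint. Choose $1$--Lipschitz maps $T_n$ which tend uniformly to the identity and are constant near $f_n(\partial D_n^p)$ for each $p\in P$. For large $n$ the map $T_n\circ f_n$ is $\eps$--homotopic to $f_n$. Cut it along smooth curves inside the discs $D_n^p$ which are so close to $\partial D_n^p$ that the map is constant in between.

Up to diffeomorphism, the result consists of one sphere for each $p\in P$ and a map $f_n'$ on $N$. The spheres have uniform distance $o(1)$ from the maps $s_n^p$. The map $f_n'$ is constant on each $D_n^p$ and equals $T_n\circ f_n$ elsewhere. It differs from $T_n\circ f_n$ only within disjoint discs in $\inter N$, and a $1$--skeleton can be moved off these discs. So both claims follow once we show that $f_n'$ is $\eps$--homotopic to $v$ for large $n$.

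The energy measure of $f_n'$ is at most the restriction $\nu_n$ of $\mu_n$ to the complement of the discs $D_n^p$, $p\in P$. The measures $\nu_n$ converge weakly to
\[
\nu=\mu-\sum_{p\in P}\mu(\{p\})\delta_p,
\]
all of whose atoms have mass less than $\eta$. By compactness of $N$ there is $r\le r_0$ such that every closed ball of radius $3r$ has $\nu$--measure less than $\eta$. Finitely many such balls suffice to contain every ball of radius $2r$. Hence, for large $n$, every ball of radius $2r$ has $\nu_n$--measure less than $\eta$. Decreasing $r$, we may assume the same for the energy measure of $v$. Since $f_n'\to v$ in measure, Lemma~\ref{lem:stable} applies for large $n$.
\end{proof}

\begin{thm}\label{thm:compact}
Let $G$ act cocompactly on $X$ and let $f$ be an admissible sequence on $M$. After passing to a subsequence, there are a generalized surface $v$ and a Riemannian metric $g$ on its domain such that
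\[
\Area(v)\le\la(f),\qquad E(v,g)\le\lb(f),
\]
and such that, for every $\eps>0$, the surface $v$ $\eps$--represents $f_n$ for all large $n$.
\end{thm}

\begin{proof}
\emph{Step 1: degenerating curves.} For a connected surface let $c$ be twice the genus plus the number of boundary components. Cutting along a non-separating curve lowers $c$ by two. Cutting along a separating non-contractible curve splits $c$ into two positive summands, since neither side is a disc.

Suppose $f$ is degenerate. Postcompose $f_n$ with a map from Lemma~\ref{lem:collapse} which collapses $f_n(\alpha_n)$ and tends uniformly to the identity, and cut along $\alpha_n$. Along a subsequence, the diffeomorphism types of the components and the curves they span do not depend on $n$. We obtain one or two admissible sequences on connected surfaces with smaller $c$, and the total areas have not increased.

By Lemma~\ref{lem:normal}, repeating this leads to finitely many normalized sequences, which we call \emph{roots}. Their values of $\la$ and $\lb$ sum to at most $\la(f)$ and $\lb(f)$. For each $\eps$, their disjoint union is an $\eps$--reduction of $f_n$ for large $n$.

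\emph{Step 2: spheres.} Make each root bounded in $L^2$, using $G$ if its domain is closed, and apply Proposition~\ref{prop:bubble}. This gives a limit map and countably many sequences $s^p$, the \emph{children} of the root. A sequence on a sphere is never degenerate. So we can normalize each child, move it by $G$, apply the proposition to it, and continue.

We obtain a countable forest. Treating its nodes one at a time and taking a diagonal subsequence, we may assume that all conclusions hold along a single subsequence. Let $(v,g)$ be the disjoint union of the limit maps at all nodes, with their metrics. Only roots can be non-spherical or have boundary, so $v$ is a generalized surface. Summing Proposition~\ref{prop:bubble}(i) over finite subforests gives the two inequalities.

\emph{Step 3: the homotopy class.} Fix $\eps>0$. Keep the roots. At each node already kept, keep the children indexed by the finite set $P$ of Proposition~\ref{prop:bubble}(ii). All nodes other than roots live on the standard sphere and so share one threshold $\eta$. By (c) and Proposition~\ref{prop:bubble}(i), passing from such a node to a child at least halves $\lb$. Moreover, none of its children is kept once $\lb<2\eta$. Hence only finitely many nodes are kept.

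Apply Proposition~\ref{prop:bubble}(ii) at each of them, and undo the isometries. These act only on closed components and preserve $X_\eps$. By transitivity, for large $n$ the limit maps at the kept nodes form an $\eps$--reduction of $f_n$, after the closed ones have been moved by elements of $G$.
\end{proof}

\section{Solution of the homotopic Plateau--Douglas problem}\label{sec:sol}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\mathcal A_\eps$ be the set of $\eps$--admissible maps on $M$ which are $\eps$--homotopic to a member of $\F$. Put $a=L(\F)$ and
\[
b:=\lim_{\eps\to0}\,\inf\{\Area^i(f):f\in\mathcal A_\eps,\ \Area(f)<a+\eps\}.
\]
The sets in question are non-empty and nested, and $b\le2a$ by \eqref{eq:compare}.

Let $w$ be a generalized surface of finite area representing $\F$, and let $\eps>0$. Apply Lemma~\ref{lem:approx} to the finite part of $w$ which, suitably moved, is an $\eps$--reduction of a member of $\F$. Then apply Lemma~\ref{lem:glue}. This gives $f\in\mathcal A_\eps$ with $\Area(f)<\Area(w)+\eps$ and $\Area^i(f)<\Area^i(w)+\eps$. Letting $\eps\to0$, we find that
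\begin{equation}\label{eq:lower}
\Area(w)\ge a,\qquad\text{and}\qquad\Area^i(w)\ge b\ \text{ if }\Area(w)=a.
\end{equation}

Now choose $f_n\in\mathcal A_{1/n}$ with $\Area(f_n)<a+1/n$ and $\Area^i(f_n)<b+1/n$. Let $(v,g)$ be given by Theorem~\ref{thm:compact}. Then $v$ represents $\F$ and $\Area(v)\le a$. By \eqref{eq:lower} we have $\Area(v)=a$ and
\[
E(v,g)\le b\le\Area^i(v).
\]
So equality holds in the last inequality of \eqref{eq:compare} on every component, and $v$ is infinitesimally isotropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Let $a$ be the infimum of area over $\F$. If $X$ is cocompact, apply Theorem~\ref{thm:general} to $\F$. Otherwise apply it to the family formed by the bounded minimizing sequence, to a compact set $K\subset X$ containing $\Gamma$ and all the images, and to the trivial group. Note that $K_\eps\subset X_\eps$.

In both cases the relaxed infimum is at most $a$, because each member of the family represents it. Passing to a finite part of the minimizer, we obtain a compact surface $N$ and an infinitesimally isotropic map $v\in\Lambda(N,\Gamma,X)$ with $\Area(v)\le a$ which is an $\eps$--reduction of a member of $\F$. By Lemma~\ref{lem:glue}, attaching tubes to $v$ gives $u\in\F$ with $\Area(u)=\Area(v)$. Thus $u$ is a minimizer. The same lemma shows that
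\begin{equation}\label{eq:locmin}
\Area(v')\ge\Area(v)\quad\text{for every $v'\in\Lambda(N,\Gamma,X)$ which is $\eps$--homotopic to $v$}.
\end{equation}

Suppose now that $X$ admits a local quadratic isoperimetric inequality. Let $\eta'$ be given by Remark~\ref{rem:small} for $v$ and $\delta=\eps/2$. Around a given point of $N$, take a disc or half-disc $\Omega$ in a conformal chart whose measure and $v$--energy are less than $\eta'$. For almost every radius the trace of $v|_\Omega$ is continuous, and we choose such a radius.

Let $\Omega'\subset\Omega$ be a Lipschitz domain, and let $w\in W^{1,2}(\Omega',X)$ have the same trace as $v|_{\Omega'}$. We claim that $E(v|_{\Omega'})\le2E(w)$. We may assume that $E(w)\le E(v|_{\Omega'})$. Then replacing $v$ by $w$ on $\Omega'$ does not change the $\eps$--homotopy class. By isotropy, \eqref{eq:compare} and \eqref{eq:locmin},
\[
E(v|_{\Omega'})=\Area^i(v|_{\Omega'})\le2\Area(v|_{\Omega'})\le2\Area(w)\le2E(w).
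\]
By (K4), $v$ is locally H\"older continuous in $\inter N$ and continuous on $N$. The map $u$ from Lemma~\ref{lem:glue} is then continuous as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
Lemma~\ref{lem:top} applies to $X$, and small spheres are null-homotopic. Define the homotopy class of $u$ to be that of the continuous map in Lemma~\ref{lem:top}(i), for any $\eps\le\eps_0$. By Lemma~\ref{lem:top}(ii) this is independent of all choices, and two Sobolev maps have the same class exactly when they are $\eps_0$--homotopic. Now apply Theorem~\ref{thm:eps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=\eps_0$ from Lemma~\ref{lem:top}. We first show that $\CC\ne\varnothing$. Triangulate $M$ finely and keep the values of $\varphi$ at the vertices. Map each boundary edge $e$ with constant speed onto the arc $\varphi(e)$, which is short because $\Gamma$ is rectifiable. Map the other edges to geodesics, and fill the triangles by (K5). The result is a continuous map in $\Lambda(M,\Gamma,X)$ which is uniformly close to $\varphi$. By Lemma~\ref{lem:top} it lies in $\CC$.

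Let $\F$ be the set of maps in $\Lambda(M,\Gamma,X)$ which are $\eps$--homotopic to a member of $\CC$. By Lemma~\ref{lem:top}, the continuous members of $\F$ are exactly the members of $\CC$. So (i), together with (iii) in that case, follows from Theorem~\ref{thm:eps}.

Statement (ii) and the remaining case of (iii) follow in the same way once we know that $\F$ and $\CC$ have the same infimum of area; the ``only if'' part is trivial. Let $w\in\F$ and $\delta>0$. The construction in \cite[Lemma 4.2]{SW} replaces $w$ cell by cell on triangulations whose mesh tends to zero. It yields continuous maps $w_j\in\Lambda(M,\Gamma,X)$ which converge to $w$ in $L^2$ and satisfy
\[
\Area(w_j)\le\Area(w)+\delta E(w),\qquad E(w_j|_\Delta)\le(1+\delta^{-1})E(w|_\Delta)
\]
for every cell $\Delta$ of the $j$-th triangulation. Once the mesh is less than $r$, the energy of $w_j$ on a ball of radius $2r$ is therefore at most $(1+\delta^{-1})$ times the energy of $w$ on the concentric ball of radius $3r$. By Lemma~\ref{lem:stable}, $w_j$ is $\eps$--homotopic to $w$ for large $j$, and so $w_j\in\CC$. Letting $\delta\to0$ completes the proof.
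\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:douglas}]
Let $\F$ be the set of maps in $\Lambda(M,\Gamma,X)$ which are $\eps$--homotopic to $\varphi$ on the $1$--skeleton. By cellular approximation this relation does not depend on the triangulation. Put $a=a_\eps(\varphi)$ and
\[
b:=\lim_{\delta\to0}\,\inf\{\Area^i(u):u\in\F,\ \Area(u)<a+\delta\}.
\]
By Lemma~\ref{lem:approx} there is an admissible sequence $f$ of maps which are $\eps$--homotopic to $\varphi$ on the $1$--skeleton, with $\la(f)\le a$ and $\lb(f)\le b$. Since $a<a_\eps^*(\varphi)$, no subsequence is degenerate.

By Lemma~\ref{lem:normal} we may assume that $(f_n\circ\psi_n)$ is normalized with respect to some $g$, for suitable diffeomorphisms $\psi_n$. It is bounded in $L^2$ because $k\ge1$. Let $v$ be the limit from Proposition~\ref{prop:bubble}. By part (ii) of that proposition, $u:=v\circ\psi_n^{-1}$ lies in $\F$ for some large $n$. By part (i), $\Area(u)=a$ and $E(v,g)\le b\le\Area^i(u)=\Area^i(v)$. Thus $u$ is infinitesimally isotropic with respect to $(\psi_n^{-1})^*g$.
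\end{proof}

We close with the three examples announced in the introduction.

\begin{example}\label{ex:escape}
Let $(M,g)$ be a closed surface and let $X=M\times\R$ carry the metric $(1+(1+t^2)^{-1})g+dt^2$. This manifold has bounded geometry, so it admits a local quadratic isoperimetric inequality and its small spheres are null-homotopic. In the homotopy class of $M\times\{0\}$ the infimum of area is the area of $(M,g)$. It is not attained, because the projection onto $(M,g)$ strictly decreases area. If $M$ is a torus, then $\pi_2(X)=0$ and the same holds for the $1$--homotopy class.
\end{example}

\begin{example}\label{ex:small}
Let $Q$ be the union of round spheres $S_j$ of radius $2^{-|j|}$, $j\in\mathbb Z$, glued at one point $o$ and equipped with the length metric. Every $\lambda$--Lipschitz loop in $Q$ bounds a $C\lambda$--Lipschitz disc. To see this, recall that Lipschitz maps from subsets of $\R^2$ to a round sphere extend with a universal loss in the constant \cite{LS}. This settles loops which avoid $o$. For any other loop, each complementary arc of the preimage of $o$ is mapped into one sphere. Extend over the sector spanned by this arc, with value $o$ on its two radii, and by $o$ outside all the sectors.

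Equip $Q\times\R$ with the length metric for which the sheet $S_j\times\R$ carries the metric $4^{-|j+t|}g_{S^2}+dt^2$. Over bounded intervals this is biLipschitz to the product metric. The map which sends $S_j\times\{t\}$ to $S_{j+1}\times\{t-1\}$ by the natural similarity is an isometry. The quotient $X$ by this isometry is compact, geodesic and locally biLipschitz to the product $Q\times\R$. Hence it admits a local quadratic isoperimetric inequality.

Let $\varphi\colon S^2\to X$ be the projection of $S_0\times\{0\}$. It is homotopic to the projection of $S_0\times\{t\}$, so the infimum of area in its homotopy class is zero. On the other hand, a continuous Sobolev map in this class lifts to $Q\times\R$, where its composition with the locally Lipschitz retraction onto $S_0$ has degree one. It therefore has positive area. Thus the homotopy class of $\varphi$ contains no area minimizer.
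\end{example}

\begin{example}\label{ex:infinite}
Let $X=Q$, let $G$ be trivial, and let $\varphi\colon S^2\to Q$ be a Sobolev map which covers each $S_j$ once, with degree one. Let $v$ be an infinitesimally isotropic minimizer for $\F=\{\varphi\}$. The retraction $r_j\colon Q\to S_j$ extends to $Q_\eps$ for small $\eps$. So the degrees of $r_j\circ v$ on suitable components sum to one, and $\Area(r_j\circ v)\ge\hm^2(S_j)$. Since
\[
\sum_j\Area(r_j\circ v)=\Area(v)\le\Area(\varphi)=\sum_j\hm^2(S_j),
\]
equality holds for each $j$. Hence $r_j\circ v$ has non-negative Jacobian and, being weakly conformal, is holomorphic. On a component where it is not constant, it takes the value $o$ only finitely often, so $v$ maps this component into $S_j$. Consequently $v$ has infinitely many non-constant components.
\end{example}

\end{document}
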